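\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pro}[1]{\mathbb{P}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[\,#1\,\right]}
\newcommand{\Ao}{\mathcal{A}_0}
\newcommand{\Af}{\mathcal{A}_f}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A one-pass proof of the threshold for bootstrap percolation in power-law random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In bootstrap percolation, a vertex of a graph becomes permanently infected once $r\geq 2$ of its neighbours are infected.
Amini and Fountoulakis studied this process on Chung-Lu random graphs whose weights follow a power law with exponent
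$\beta\in(2,3)$. They found explicit sublinear numbers of random seeds below which no further vertex is infected, and above
which a positive fraction of the graph is infected, with high probability.

We give a short, self-contained proof of their theorem for the whole range of its parameters. The vertices are tested once each,
in order of decreasing weight. A first moment calculation shows that almost all of the heaviest vertices pass the test, and
the gambler's ruin estimate carries the infection from there to a linear number of vertices. The proof needs no result on
bootstrap percolation in $G(n,p)$, no induction over weight bands and no case distinction according to the maximum weight.
\end{abstract}

\section{Introduction}

Bootstrap percolation goes back to the work of Chalupa, Leath and Reich~\cite{CLR} on disordered magnets. One fixes a graph, an
integer $r\geq 2$ called the \emph{activation threshold}, and a set $\Ao$ of initially infected vertices, the \emph{seeds}.
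Round by round, the infection passes to all vertices with $r$ or more infected neighbours, and no vertex recovers. We write
$\Af$ for the set of vertices that are ever infected.

The process is well understood on trees~\cite{BPP}, on the square grid~\cite{Hol} and on random regular graphs~\cite{BP}.
For the binomial random graph $G(n,p)$ it was analysed by Janson, {\L}uczak, Turova and Vallier~\cite{JLTV}, and Kang and
Makai~\cite{KM} later gave a simpler proof of the phase transition, based on martingales and the giant component. If the
average degree of $G(n,p)$ is bounded, then $o(n)$ random seeds infect only $o(n)$ vertices.

Amini and Fountoulakis~\cite{AF} showed that power-law graphs behave differently. In the Chung-Lu model with exponent
$2<\beta<3$ the average degree is still bounded, and yet a sublinear number of seeds can infect a linear number of vertices
(Theorem~\ref{thm:main} below). Their proof compares the graph on the heaviest vertices with a binomial random graph. It treats
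three ranges of the maximum weight separately and invokes two theorems of~\cite{JLTV}. It then passes the infection down through
$O(\log\log n)$ bands of weights, with a concentration estimate for each band.

The theorem has since been extended in several directions. Amini, Fountoulakis and Panagiotou~\cite{AFP} found the limit of
$|\Af|/n$. Fountoulakis, Kang, Koch and Makai~\cite{FKKM} determined the order of the threshold for a linear outbreak for a wide
class of weight sequences. They analyse a sparse and a dense process separately, use~\cite{JLTV} for the latter, and also finish
with an induction over layers. A generalisation due to Karbasi, Lengler and Steger~\cite{KLS} is reported in~\cite{FKKM}.
Related results for the configuration model appear in~\cite{GLT,SY}.

The aim of this paper is to give a simpler proof of the theorem of Amini and Fountoulakis. We go through the vertices from the
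heaviest to the lightest, and \emph{mark} a vertex if it is a seed or has $r$ neighbours among the seeds and the vertices marked
before it. A vertex that fails this test is never tested again. Each test therefore looks only at unexposed pairs, and its chance
of success is bounded below in terms of a single random quantity, the number of marks so far. Two short estimates finish the proof.
First, we add up the expected waiting times between marks among the heaviest vertices. The sum is bounded by two terms, which
correspond exactly to the two critical functions of~\cite{AF}. Second, as long as the marked vertices are in the majority, the
next vertex is marked with probability at least $3/4$, until a linear number of vertices have been tested. So the majority is
unlikely ever to be lost.

Several ingredients are borrowed. That the infection takes hold among the hubs and then descends is the picture of~\cite{AF},
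and our subcritical argument is their first moment argument, with a union bound in place of an exponential moment. Janson,
{\L}uczak and Norros~\cite{JLN} used a greedy pass in order of decreasing weight to find cliques in power-law graphs. Threshold
contagions on growing networks have been followed in the order of arrival of the vertices, see for example~\cite{GGSY}. Exposing
one vertex at a time is also the basis of~\cite{ST,JLTV}, although there one exposes the edges leaving an infected vertex.
Summing reciprocal rates is the classical way to study a pure birth process; for this and for the gambler's ruin
see~\cite[Chapters XIV and XVII]{Fel}. To our knowledge, these ideas have not previously been combined to prove
Theorem~\ref{thm:main}. Our proof does not rely on any result of the works cited above.

\paragraph{Basic notation.}
Limits are taken as $n\to\infty$, and $n$ is assumed to be large. Both $x_n\ll y_n$ and $y_n\gg x_n$ mean $x_n=o(y_n)$. The
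constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ may depend on $r$ and on the constants of Definition~\ref{def:power}.
An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$. We put $[n]=\{1,\ldots,n\}$.

\section{Models and results}

\subsection{The Chung-Lu model}

Let $\bw=\bw(n)=(w_1,\ldots,w_n)$ be a sequence of positive weights, labelled so that
\[
w_1\geq w_2\geq\cdots\geq w_n,
\]
and let $W$ be their sum. In the random graph $CL(\bw)$ of Chung and Lu~\cite{CL}, the vertex set is $[n]$ and the pairs
$\{i,j\}$ are edges independently, with probabilities
\[
p_{ij}=\min\left\{\frac{w_iw_j}{W},\,1\right\}.
\]

\subsection{Power-law weights}

Let $N(x)$ be the number of vertices of weight at least $x$.

\begin{definition}\label{def:power}
The weights follow a \emph{power law with exponent $\beta$} if there are constants $0<\gamma_1<\gamma_2$, $x_0>0$ and
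$0<\zeta\leq 1/(\beta-1)$ such that, with $M=n^{\zeta}$, all weights lie in $[x_0,M]$ and
\[
\gamma_1 n x^{1-\beta}\leq N(x)\leq \gamma_2 n x^{1-\beta}\qquad\text{for } x_0\leq x\leq M.
\]
\end{definition}

This is the condition of~\cite{AF}, where $N(x)$ is written as $n(1-F_n(x))$. It is also assumed there that the empirical weight
distribution and its mean converge, but we do not need this.

\subsection{Results}

From now on we fix an integer $r\geq 2$ and a real $\beta\in(2,3)$. The underlying graph is $CL(\bw)$, with weights as in
Definition~\ref{def:power}. Set
\[
a_c=n^{\frac{r(1-\zeta)+\zeta(\beta-1)-1}{r}},\qquad
a_c^+=n^{1-\zeta\frac{r-\beta+2}{r-1}},\qquad
\zeta_0=\frac{r-1}{2r-\beta+1}.
\]
The following is the main theorem of~\cite{AF}.

\begin{theorem}[Amini and Fountoulakis]\label{thm:main}
Let $a=a(n)$ be integers with $a\to\infty$ and $a=o(n)$. Let $\Ao$ be a uniformly random set of $a$ vertices, independent of the graph.
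\begin{enumerate}
\item[(i)] If $a\ll a_c$, then a.a.s.\ $\Af=\Ao$.
\item[(ii)] Suppose that $\zeta>\zeta_0$ and $a\gg a_c$, or that $\zeta\leq\zeta_0$ and $a\gg a_c^+$. Then there is a constant
$\eps>0$ such that a.a.s.\ $|\Af|>\eps n$.
\end{enumerate}
\end{theorem}

We deduce part (ii) from a statement that makes no reference to $\zeta_0$, and in which the seeds may be placed arbitrarily
before the graph is drawn.

\begin{theorem}\label{thm:any}
There is an $\eps=\eps(\beta,\gamma_1,\gamma_2,x_0,r)>0$ with the following property. If $a=a(n)\leq n$ are integers with
$a\to\infty$ and $a\gg\max\{a_c,a_c^+\}$, then
\[
\Pro{|\Af|>\eps n}=1-o(1),
\]
uniformly over all deterministic sets $\Ao$ of size $a$.
\end{theorem}

\section{Proofs}

We begin with three consequences of the definitions. The critical functions satisfy
\begin{equation}\label{eq:ac}
a_c^{\,r}=\frac{n^{r-1}}{M^{r+1-\beta}},\qquad (a_c^+)^{r-1}=\frac{n^{r-1}}{M^{r+2-\beta}}.
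\end{equation}
Since $W=\int_0^M N(x)\,dx$ and $\beta>2$, we have
\begin{equation}\label{eq:W}
x_0n\leq W\leq dn,\qquad\text{where } d=x_0+\gamma_2\int_{x_0}^\infty x^{1-\beta}\,dx<\infty.
\end{equation}
Finally, for all $i\in[n]$,
\begin{equation}\label{eq:wi}
w_i\geq\min\left\{M,\ (\gamma_1 n/i)^{1/(\beta-1)}\right\}.
\end{equation}
Indeed, if $x$ denotes the right-hand side, then either $x<x_0\leq w_i$, or $N(x)\geq\gamma_1nx^{1-\beta}\geq i$.

\subsection{Proof of Theorem~\ref{thm:any}}

Fix a set $\Ao$ of size $a$. All the estimates below depend on $\Ao$ only through $a$.

\subsubsection*{Testing the vertices in order}

For $i=1,\ldots,n$ in turn, we \emph{mark} $i$ if $i\in\Ao$ or if $i$ has at least $r$ neighbours in $\Ao\cup B_{i-1}$. Here $B_i$
denotes the set of marked vertices in $[i]$, and $B_0=\emptyset$. By induction, every marked vertex belongs to $\Af$.
Put $X_i=|B_i|$, and let $\F_i$ be the $\sigma$-algebra generated by the subgraph induced on $\Ao\cup[i]$. Then $B_i$ is
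$\F_i$-measurable.

\begin{lemma}\label{lem:step}
For every $i\in[n]$ we have $\Pro{i\text{ is marked}\mid\F_{i-1}}\geq(1+1/\lambda_i)^{-r}$, where
\[
\lambda_i=\frac{w_i}{W}\,\max\bigl\{\lfloor a/r\rfloor\,x_0,\ \lfloor X_{i-1}/r\rfloor\,w_i\bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume that $i\notin\Ao$, so that the pairs containing $i$ are independent of $\F_{i-1}$. Condition on $\F_{i-1}$.
The vertices of $\Ao$ have weight at least $x_0$, and those of $B_{i-1}$ have weight at least $w_i$. Hence one of these two sets
contains $r$ disjoint subsets $S$, each satisfying $\sum_{j\in S}w_iw_j/W\geq\lambda_i$. As $1-\min\{z,1\}\leq 1/(1+z)$ for
$z\geq0$, the probability that $i$ has no neighbour in such a set $S$ is
\[
\prod_{j\in S}(1-p_{ij})\leq\prod_{j\in S}\frac{1}{1+w_iw_j/W}\leq\frac{1}{1+\lambda_i}.
\]
So $i$ has a neighbour in each of the $r$ sets with probability at least $\bigl(\lambda_i/(1+\lambda_i)\bigr)^r$.
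\end{proof}

\subsubsection*{The infection of the heaviest vertices}

There may be only boundedly many vertices with weight of order $M$, so we work slightly below this level. Let
\[
\omega=\min\left\{\log n,\ \sqrt{a/\max\{a_c,a_c^+\}}\right\},\qquad m=M/\omega,\qquad
K=\lfloor\gamma_1nm^{1-\beta}\rfloor .
\]
Then $\omega\to\infty$ and $m\to\infty$, so $K=o(n)$. Also $K\to\infty$, because $nM^{1-\beta}\geq1$. By~\eqref{eq:wi},
\begin{equation}\label{eq:split}
w_i\geq m\quad\text{for } i\leq K,\qquad\qquad w_i\geq(\gamma_1n/i)^{1/(\beta-1)}\quad\text{for } i>K.
\end{equation}

\begin{lemma}\label{lem:top}
We have $\Ex{K-X_K}=o(K)$.
\end{lemma}

\begin{proof}
Put $s=\lfloor a/r\rfloor x_0m/W$ and $q=m^2/W$, and for integers $k\geq0$ let
\[
\mu_k=\max\{s,\lfloor k/r\rfloor q\},\qquad t_k=(1+1/\mu_k)^r\geq 1.
\]
By Lemma~\ref{lem:step} and~\eqref{eq:split}, a vertex $i\leq K$ is marked with conditional probability at least $1/t_{X_{i-1}}$.
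(Thus $t_k$ plays the role of the mean waiting time for the next mark when $k$ vertices are marked.) It follows that
$\Ex{t_{X_{i-1}}(X_i-X_{i-1})}\geq1$. Summing over $i\leq K$, we obtain
\begin{equation}\label{eq:wait}
K\leq\Ex{\sum_{k=0}^{X_K-1}t_k}\leq\Ex{X_K}+\sum_{k=0}^{K-1}(t_k-1).
\end{equation}
It remains to show that the last sum is $o(K)$. Comparison with an integral gives
\begin{equation}\label{eq:sum}
\sum_{k\geq0}\mu_k^{-r}\leq\frac{r}{s^{r}}+r\int_0^\infty\frac{dx}{\max\{s,xq\}^{r}}
=\frac{r}{s^r}+\frac{r^2}{r-1}\cdot\frac{1}{qs^{r-1}}.
\end{equation}
Now $s=\Theta(am/n)$, $q=\Theta(m^2/n)$ and $K=\Theta(nm^{1-\beta})$. Hence, by~\eqref{eq:ac},
\[
\frac{1}{Ks^r}=\Theta\left(\omega^{r+1-\beta}\Bigl(\frac{a_c}{a}\Bigr)^{r}\right),\qquad
\frac{1}{Kqs^{r-1}}=\Theta\left(\omega^{r+2-\beta}\Bigl(\frac{a_c^+}{a}\Bigr)^{r-1}\right).
\]
Both $a_c/a$ and $a_c^+/a$ are at most $\omega^{-2}$, and $2(r-1)\geq r$, so both expressions are $O(\omega^{2-\beta})=o(1)$.
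Therefore the sum in~\eqref{eq:sum} is $o(K)$, and Minkowski's inequality yields
\[
\Bigl(\sum_{k=0}^{K-1}t_k\Bigr)^{1/r}\leq K^{1/r}+\Bigl(\sum_{k=0}^{K-1}\mu_k^{-r}\Bigr)^{1/r}=(1+o(1))K^{1/r}.
\]
So the last sum in~\eqref{eq:wait} is $o(K)$, as required.
\end{proof}

\subsubsection*{Reaching a linear number of vertices}

Let $D_i=2X_i-i$ be the number of marked vertices minus the number of unmarked vertices in $[i]$. Since $\beta<3$, we can fix a
constant $\eta\in(0,1)$ so small that
\[
\frac{\gamma_1}{4rd}\left(\frac{\gamma_1}{\eta}\right)^{\frac{3-\beta}{\beta-1}}\geq4r.
\]
Let $L=\lfloor\eta n\rfloor$. For large $n$ we have $2r\leq K<L$.

\begin{lemma}\label{lem:walk}
We have $\Pro{D_L\leq0\mid\F_K}\leq3^{-D_K}$.
\end{lemma}

\begin{proof}
Suppose that $K<i\leq L$ and $D_{i-1}>0$. Then $X_{i-1}\geq i/2\geq r$, and so $\lfloor X_{i-1}/r\rfloor\geq i/(4r)$.
By~\eqref{eq:W} and~\eqref{eq:split},
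\[
\lambda_i\geq\frac{i\,w_i^2}{4rdn}\geq\frac{\gamma_1}{4rd}\left(\frac{\gamma_1n}{i}\right)^{\frac{3-\beta}{\beta-1}}\geq4r.
\]
Lemma~\ref{lem:step} now shows that $D_i=D_{i-1}+1$ with conditional probability at least $(1+\frac1{4r})^{-r}\geq e^{-1/4}>3/4$.
Otherwise $D_i=D_{i-1}-1$. As $\frac34\cdot\frac13+\frac14\cdot3=1$, the sequence $(3^{-D_i})_{K\leq i\leq L}$, stopped at the
first $i\geq K$ with $D_i\leq0$, is a supermartingale. Its final value is at least $1$ whenever $D_L\leq0$, so the lemma follows
from Markov's inequality.
\end{proof}

By Lemma~\ref{lem:top} and Markov's inequality, a.a.s.\ $X_K\geq3K/4$, that is, $D_K\geq K/2$. Since $K\to\infty$,
Lemma~\ref{lem:walk} implies that a.a.s.\ $D_L\geq1$. On this event
\[
|\Af|\geq X_L\geq(L+1)/2>\eta n/2.
\]
This proves Theorem~\ref{thm:any} with $\eps=\eta/2$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Subcritical case}

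If $\Af\neq\Ao$, then some vertex $i$ is adjacent to all members of an $r$-element set $S\subseteq\Ao$. A given $r$-element set
lies in $\Ao$ with probability at most $(a/n)^r$, independently of the graph. A union bound over $i$ and $S$ therefore gives
\[
\Pro{\Af\neq\Ao}\leq\Bigl(\frac an\Bigr)^r\sum_{i\in[n]}\ \sum_{|S|=r}\ \prod_{j\in S}\frac{w_iw_j}{W}
\leq\Bigl(\frac an\Bigr)^r\sum_{i\in[n]}w_i^r.
\]
Since $r+1-\beta>0$, we have
\[
\sum_{i\in[n]}w_i^r=\int_0^Mrx^{r-1}N(x)\,dx\leq nx_0^r+\gamma_2n\int_0^Mrx^{r-\beta}\,dx=O\bigl(nM^{r+1-\beta}\bigr).
\]
By~\eqref{eq:ac}, it follows that $\Pro{\Af\neq\Ao}=O\bigl((a/a_c)^r\bigr)$, which is $o(1)$ when $a\ll a_c$. \qed

\subsection{Proof of Theorem~\ref{thm:main}: Supercritical case}

By~\eqref{eq:ac},
\[
(a_c/a_c^+)^{r(r-1)}=n^{\zeta(2r-\beta+1)-(r-1)}.
\]
So $\max\{a_c,a_c^+\}$ equals $a_c$ if $\zeta>\zeta_0$, and equals $a_c^+$ if $\zeta\leq\zeta_0$. In both cases the hypothesis of
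part (ii) says that $a\gg\max\{a_c,a_c^+\}$. Conditioning on $\Ao$ and applying Theorem~\ref{thm:any} completes the proof. \qed

\end{document}
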